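\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Kor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}

\title{Group structures on orbit spaces of unimodular rows beyond van der Kallen's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of van der Kallen, the orbit space $Um_n(R)/E_n(R)$ is functorially an abelian group for Noetherian rings $R$ of dimension $\leq 2n-4$. We prove that this bound is optimal for every $n \geq 3$ except $n=4$. In the exceptional case the orbit space is a Moufang loop for every commutative ring, a group in dimension $\leq 8$ and an abelian group in dimension $\leq 5$; both bounds are sharp for this loop.
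\end{abstract}

\tableofcontents

\section{Introduction}

For a commutative ring $R$ and $n \geq 3$, let $U_n(R) = Um_n(R)/E_n(R)$ be the set of unimodular rows of length $n$ up to elementary transformations. Many results on stably free modules and on the stability of $K_1$ depend on the possibility of multiplying such orbits. One would therefore like to know exactly when this possibility exists.

The first group structure is due to Vaserstein, who identified $U_3(R)$ with the elementary symplectic Witt group for Noetherian rings of dimension $2$ (cp. \cite[\S 5]{SV}). Van der Kallen constructed an abelian group structure on $U_{d+1}(R)$ in dimension $d$ in \cite{vdK1}, and on $U_n(R)$ in every dimension $d \leq 2n-4$ in \cite{vdK2}. For smooth algebras over a field, these groups were later described in terms of Milnor-Witt $K$-cohomology and motivic cohomotopy (cp. \cite{F}, \cite{L}). To our knowledge, the bound $2n-4$ has not been improved for general Noetherian rings for any value of $n$. Chintala, who interpreted Vaserstein's rule by means of split quaternions, pointed out in \cite{C} that the multiplication of octonions might lead to new structures on orbit spaces.

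In this paper we decide for each $n$ whether van der Kallen's bound can be improved. Let $\cN_d$ be the category of Noetherian commutative rings of Krull dimension $\leq d$. By a composition on $U_n$ over $\cN_d$ we mean a binary operation on the sets $U_n(R)$ which is functorial in $R \in \cN_d$ and has the trivial orbit as its unit. Our main result is the following (cp. Theorem \ref{Main}):\\\\
\textbf{Theorem.} Let $n \geq 3$ and $d \geq 1$.
\begin{itemize}
\item[a)] $U_n$ has a composition over $\cN_d$ if and only if $d \leq 2n-4$ or $n=4$.
\item[b)] $U_n$ has a functorial abelian group structure over $\cN_d$ if and only if $d \leq 2n-4$ or $(n,d) = (4,5)$.
\item[c)] $U_4$ has a functorial group structure over $\cN_d$ if $d \leq 8$, and has none if $d \geq 10$.
\end{itemize}

The new structures all come from a single law, which confirms Chintala's suggestion (cp. Theorems \ref{Loop} and \ref{Group} and Corollary \ref{Sharp}):\\\\
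\textbf{Theorem.} For every commutative ring $R$, the multiplication of split octonions makes $U_4(R)$ a Moufang loop. This loop is a group for all $R \in \cN_d$ if and only if $d \leq 8$, and an abelian group for all $R \in \cN_d$ if and only if $d \leq 5$.\\\\
In dimension $\leq 4$ the loop is van der Kallen's group (cp. Proposition \ref{Compare}). Thus, for rows of length $4$, the range in which there is a group structure is twice as large as the known one. We emphasize that one case of the classification of group structures is not settled here: we do not know whether $U_4$ has a functorial group structure over $\cN_9$. Such a structure would be non-abelian and could not extend to $\cN_{10}$, even as a composition.

Let us indicate where the methods come from. That split octonions give a multiplication on the motivic sphere $\mathbb{A}^4 \setminus 0$ is well known (cp. \cite{DI}), and for smooth algebras over a field this already yields a composition. The comparison of linear and orthogonal elementary orbits in Lemma \ref{Orbits} is due to Chintala. Our proof of associativity combines triality with Bak's localization-completion method (cp. \cite{B}), in the form established by Hazrat and Vavilov in \cite{HV}.

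The use of topological obstructions for unimodular rows is classical (cp. \cite{vdK2}). For $n \neq 4,8$, statement a) is what the Whitehead square of the real sphere $S^{n-1}$ predicts. But real points give no obstruction for $n=8$, as $S^7$ is an $H$-space, and no obstruction to associativity for $n=4$, as $S^3$ is a group. We use instead the sphere $S^{2n-1} \simeq \CC^n \setminus 0$, which we detect by a row over a ring of dimension only $n-1$ over a rational function field.

Section \ref{2} collects the facts on octonions, triality and homotopy theory which we need. We construct the loop in Section \ref{3.1} and study it in low dimensions in Section \ref{3.2}. The row just mentioned is introduced in Section \ref{3.3}, and Section \ref{3.4} contains the non-existence results.

\section{Preliminaries}\label{2}

All rings are commutative with $1$, and $n \geq 3$. We write $[a] \in U_n(R)$ for the orbit of a row $a$ and call the orbit of $e_1 = (1,0,\dots,0)$ trivial. An orbit is trivial as soon as $n-1$ entries of one of its rows generate the unit ideal. We use two results of Suslin (cp. \cite{S}):
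\begin{itemize}
\item if $b \in Um_n(R)$ and $c \in R^n$ satisfy $cb^t = 0$, then $1 + b^t c \in E_n(R)$;
\item if $F$ is a field, then $U_n(F[x_1,\dots,x_m])$ consists of the trivial orbit.
\end{itemize}

\subsection{Compositions}\label{2.1}

\begin{Def}
A composition on $U_n$ over $\cN_d$ is a family of maps
\[
\ast: U_n(R) \times U_n(R) \rightarrow U_n(R), \qquad R \in \cN_d,
\]
which is compatible with all ring homomorphisms and has $[e_1]$ as a two-sided unit.
\end{Def}

If $d \geq 1$, every functorial group structure is a composition, because $U_n(\mathbb{Z})$ has only one element.

\begin{Thm}[van der Kallen, {\cite[\S 3 and Theorem 4.1]{vdK2}}]\label{vdK}
If $d \leq 2n-4$, then $U_n$ has a functorial abelian group structure over $\cN_d$. Any two orbits have representatives $(\alpha,p)$ and $(\alpha',p)$ with the same $p = (p_1,\dots,p_{n-1})$. If $\alpha'\beta' \equiv 1$ modulo the entries of $p$ and $\theta = \alpha + \beta'$, their product is
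\[
[\alpha'\theta - 1, \theta p_1, p_2, \dots, p_{n-1}].
\]
\end{Thm}

\subsection{Split octonions and elementary orbits}\label{2.2}

Let $C(R)$ be Zorn's algebra of split octonions over $R$. Its elements are matrices with $\alpha, \beta \in R$ on the diagonal and $p,q \in R^3$ off the diagonal, multiplied by the rule
\[
\begin{pmatrix} \alpha & p \\ q & \beta \end{pmatrix}
\begin{pmatrix} \alpha' & p' \\ q' & \beta' \end{pmatrix}
=
\begin{pmatrix} \alpha\alpha' + p \cdot q' & \alpha p' + \beta' p - q \times q' \\
\alpha' q + \beta q' + p \times p' & \beta\beta' + q \cdot p' \end{pmatrix}.
\]
This algebra is alternative, so it satisfies the Moufang identities, and the norm $N = \alpha\beta - p \cdot q$ is multiplicative. We denote by $Q(R)$ the set of elements of norm $1$.

We use the coordinates $a = (\alpha,p)$ and $b = (\beta,-q)$, in which $N = ab^t$. The unit element has $a = b = e_1$. The elementary orthogonal group $EO_8(R)$ of $N$ is generated by the maps sending $(a,b)$ to
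\[
(a\varepsilon, b(\varepsilon^{-1})^t), \qquad (a + bS, b), \qquad (a, b + aS),
\]
where $\varepsilon \in E_4(R)$ and $S$ is an alternating matrix. We include a proof of the following special case of a result of \cite{C}.

\begin{Lem}\label{Orbits}
The map $(a,b) \mapsto [a]$ induces a bijection $Q(R)/EO_8(R) \rightarrow U_4(R)$.
\end{Lem}

\begin{proof}
Let $(a,b) \in Q(R)$. Since $bSb^t = 0$, the matrix $1 + b^t(bS)$ is elementary, and it takes $a$ to $a + bS$. Hence none of the generators changes $[a]$, and the map is well-defined. It is clearly surjective.

For injectivity, the generators of the first kind reduce us to two elements $(a,b)$ and $(a,b')$ of $Q(R)$. Put $c = b'-b$ and $S = b^t c - c^t b$. Then $aS = c$, so the two elements differ by a generator of the third kind.
\end{proof}

From now on we identify these sets and write $[x] \in U_4(R)$ for the class of $x \in Q(R)$.

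\subsection{Triality and commutators}\label{2.3}

Let $G$ be the group scheme over $\mathbb{Z}$ of triples $(g_0,g_1,g_2) \in SO(N)^3$ such that
\[
g_0(yz) = g_1(y)g_2(z)
\]
for all octonions $y,z$. The principle of triality says that $G$ is isomorphic to the split group $Spin_8$ and that each projection $\pi_i: G \rightarrow SO(N)$ is a central isogeny (cp. \cite[\S 3]{AG}, where $g_1$ and $g_2$ are conjugated by the canonical involution).

Let $E(R) \subset G(R)$ be the elementary subgroup. It is generated by the $R$-points of the unipotent radicals of two opposite Borel subgroups. For both $G$ and $SO(N)$, the subgroup defined in this way is normal and independent of the Borel subgroups (cp. \cite[Theorem 1]{PS}). A central isogeny induces isomorphisms on these unipotent radicals. Moreover, the kernel of $\pi_0$ lies in a split maximal torus of $G$, whose $R$-points are elementary because $G$ is simply connected. Hence
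\begin{equation}\label{Elem}
\pi_i(E(R)) = EO_8(R) \text{ for } i = 0,1,2, \qquad \pi_0^{-1}(EO_8(R)) = E(R).
\end{equation}

For $x \in Q(R)$, let $l_x$ and $r_x$ be left and right multiplication by $x$. These isometries lie in $SO(N)(R)$, since the scheme $Q$ is connected and contains $1$. The Moufang identities give
\[
x(yz) = (xyx)(x^{-1}z), \qquad (yz)x = (yx^{-1})(xzx).
\]
Thus we obtain elements
\[
\lambda_x = (l_x,\, l_x r_x,\, l_x^{-1}), \qquad \rho_x = (r_x,\, r_x^{-1},\, l_x r_x)
\]
of $G(R)$, whose formation commutes with base change.

\begin{Lem}\label{Triality}
If $[x]$ is trivial, then $\lambda_x$ and $\rho_x$ belong to $E(R)$.
\end{Lem}

\begin{proof}
By Lemma \ref{Orbits} and (\ref{Elem}), there is $g \in E(R)$ with $g_1(1) = x$. Then $g_0(z) = x\, g_2(z)$ for all $z$, so $l_x = g_0 g_2^{-1} \in EO_8(R)$. If we choose $g$ with $g_2(1) = x$ instead, we find $r_x = g_0 g_1^{-1} \in EO_8(R)$. The second part of (\ref{Elem}) finishes the proof.
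\end{proof}

The next statement follows from the main commutator formula of Hazrat and Vavilov (cp. \cite[\S 6]{HV}). Their formula only requires $h$ to become elementary after $s$-adic completion, and $s'$ is invertible in the completion.

\begin{Thm}[Hazrat-Vavilov]\label{HV}
Let $R$ be Noetherian and let $sR + s'R = R$. If $g,h \in G(R)$ have images in $E(R[1/s])$ and $E(R[1/s'])$ respectively, then their commutator $[g,h]$ lies in $E(R)$.
\end{Thm}

\begin{Kor}\label{Iterated}
Let $R$ be Noetherian and assume that $s_1 + \dots + s_k$ is a unit. If $h_i \in G(R)$ has image in $E(R[1/s_i])$ for every $i$, then $[\dots[[h_1,h_2],h_3],\dots,h_k] \in E(R)$.
\end{Kor}

\begin{proof}
This is clear for $k=1$. For $k>1$, put $s = s_1 + \dots + s_{k-1}$. By induction, the commutator of the first $k-1$ elements is elementary over $R[1/s]$. Now apply Theorem \ref{HV} to $s$ and $s_k$.
\end{proof}

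\subsection{Multiplications on spheres}\label{2.4}

A multiplication on a sphere $S^k$ is a continuous map $S^k \times S^k \rightarrow S^k$ whose restrictions to the two axes are homotopic to the identity. We need three classical theorems:
\begin{itemize}
\item the Whitehead square of the identity of $S^k$, $k \geq 1$, vanishes only for $k = 1,3,7$ (Adams, \cite{A});
\item $S^3$ has no homotopy commutative multiplication (James, \cite{J1});
\item $S^7$ has no homotopy associative multiplication (James, \cite{J2}).
\end{itemize}

We call a based map of connected finite CW complexes $\Sigma$-split if its suspension has a right homotopy inverse. Recall the natural splitting
\[
\Sigma(Z \times Z') \simeq \Sigma Z \vee \Sigma Z' \vee (\Sigma Z) \wedge Z'.
\]
It shows that the collapse of a product of spheres onto its top cell is $\Sigma$-split. Applied to one factor at a time, it also shows that products of $\Sigma$-split maps are $\Sigma$-split.

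\begin{Lem}\label{Split}
If $c: Z \rightarrow Z'$ is $\Sigma$-split and $f,g: Z' \rightarrow S^7$ satisfy $fc \simeq gc$, then $f \simeq g$.
\end{Lem}

\begin{proof}
Free and based homotopy classes of maps into $S^7$ agree. The map $[\Sigma Z', S^8] \rightarrow [\Sigma Z, S^8]$ is injective, so the assertion holds for maps into $\Omega S^8$. The $H$-space $S^7$ is a retract of $\Omega S^8$ up to homotopy.
\end{proof}

\section{Compositions on orbit spaces}\label{3}

We first prove the existence statements, which are purely algebraic and hold in all characteristics. We then show that they cannot be improved.

\subsection{The Moufang loop $U_4(R)$}\label{3.1}

Recall that a Moufang loop is a set with a unital multiplication which satisfies the Moufang identities and whose left and right translations are bijective. An associative loop is a group.

Let $G(R)$ act on $Q(R)$ through $\pi_0$. Since $E(R)$ is normal, Lemma \ref{Orbits} and (\ref{Elem}) give an action of $G(R)/E(R)$ on $U_4(R)$.

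\begin{Thm}\label{Loop}
For every ring $R$, the rule $[x] \ast [y] = [xy]$ makes $U_4(R)$ a Moufang loop with unit $[e_1]$, functorially in $R$.
\end{Thm}

\begin{proof}
We have $[xy] = \lambda_x [y] = \rho_y [x]$. The first expression depends on $y$ only through $[y]$, and the second depends on $x$ only through $[x]$. So the rule is well-defined. The translations are bijective because they are given by elements of the group $G(R)$. The unit, the Moufang identities and the functoriality are inherited from $Q(R)$.
\end{proof}

\begin{Prop}\label{Compare}
For $R \in \cN_4$, this law coincides with van der Kallen's.
\end{Prop}

\begin{proof}
Let $(\alpha,p)$ and $(\alpha',p)$ be unimodular. Choose $\gamma \in R$ and $q \in R^3$ with $\alpha\alpha'\gamma - p \cdot q = 1$, and put $\beta = \alpha'\gamma$, $\beta' = \alpha\gamma$ and $\theta = \alpha + \beta'$. The octonions
\[
\begin{pmatrix} \alpha & p \\ q & \beta \end{pmatrix}, \qquad
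\begin{pmatrix} \alpha' & p \\ q & \beta' \end{pmatrix}
\]
have norm $1$, and the row of their product is $(\alpha'\theta - 1, \theta p_1, \theta p_2, \theta p_3)$.

Modulo the first entry, $\theta$ is a unit and the matrix $\mathrm{diag}(\theta^{-1},\theta)$ is elementary. The row is therefore equivalent to $(\alpha'\theta - 1, \theta p_1, p_2, \theta^2 p_3)$. By \cite[Lemma 1]{R}, an orbit does not change if the last entry is multiplied by the square of an element which is a unit modulo all but the last two entries. So we may remove the factor $\theta^2$, and we obtain the formula of Theorem \ref{vdK}.
\end{proof}

\subsection{Associativity and commutativity in low dimensions}\label{3.2}

Let $\Gamma(R)$ be the subgroup of $G(R)/E(R)$ generated by all $\lambda_x$ and $\rho_x$. It acts transitively on $U_4(R)$, since $\lambda_x[1] = [x]$.

\begin{Lem}\label{Position}
Let $R \in \cN_d$, let $3k > d$ and let $\xi_1,\dots,\xi_k \in U_4(R)$. Then there are $s_1,\dots,s_k \in R$ with sum $1$ such that $\xi_i$ is trivial over $R[1/s_i]$ for every $i$.
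\end{Lem}

\begin{proof}
Choose a row in each orbit. We treat the last three entries of these $k$ rows one after another. Let $J$ be the ideal generated by the entries treated so far. By prime avoidance and unimodularity, we can add to the next entry a linear combination of the other entries of its row so that the result lies in no minimal prime of $J$. This changes neither the orbit nor the entries already treated. Unless $J = R$, adjoining the new entry to $J$ lowers $\dim(R/J)$.

After $3k \geq d+1$ steps we have $J = R$. Write $1 = s_1 + \dots + s_k$, with $s_i$ in the ideal generated by the last three entries of the $i$-th row. These three entries generate the unit ideal of $R[1/s_i]$, so $\xi_i$ is trivial there.
\end{proof}

\begin{Prop}\label{Nilpotent}
If $R \in \cN_d$, then $\Gamma(R)$ is nilpotent of class at most $\lfloor d/3 \rfloor$.
\end{Prop}

\begin{proof}
Put $k = \lfloor d/3 \rfloor + 1$. The $k$-th term of the lower central series of $\Gamma(R)$ is normally generated by the commutators $[\dots[h_1,h_2],\dots,h_k]$ with $h_i \in \{\lambda_{x_i}, \rho_{x_i}\}$ and $x_i \in Q(R)$. Given such a commutator, choose $s_1,\dots,s_k$ for the orbits $[x_i]$ as in Lemma \ref{Position}. By Lemma \ref{Triality}, $h_i$ is elementary over $R[1/s_i]$. Hence the commutator lies in $E(R)$ by Corollary \ref{Iterated}.
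\end{proof}

\begin{Thm}\label{Group}
Let $R$ be a Noetherian ring. If $\dim(R) \leq 8$, then the loop $U_4(R)$ is a nilpotent group of class at most $2$. If $\dim(R) \leq 5$, then it is an abelian group.
\end{Thm}

\begin{proof}
As the action of $\Gamma(R)$ is transitive, a central element which fixes $[1]$ fixes every point of $U_4(R)$.

Assume that $\dim(R) \leq 8$ and let $x,z \in Q(R)$. The commutator $(\rho_z\lambda_x)^{-1}\lambda_x\rho_z$ is central by Proposition \ref{Nilpotent}. It fixes $[1]$, because both $\lambda_x\rho_z$ and $\rho_z\lambda_x$ send $[1]$ to $[xz]$. Hence it acts trivially, which means that $[x(yz)] = [(xy)z]$ for all $y$. So $U_4(R)$ is a group. Its group of left translations is a quotient of a subgroup of $\Gamma(R)$ and therefore has class at most $2$.

If $\dim(R) \leq 5$, then $\Gamma(R)$ is abelian, and hence so is $U_4(R)$.
\end{proof}

\subsection{A unimodular row of degree one}\label{3.3}

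Let $F = \CC(t_1,\dots,t_k)$. For a finitely generated $\CC$-algebra $B$, the ring $B_F = B \otimes_{\CC} F$ is Noetherian of dimension $\dim(B)$. We write $X_B$ for the space of complex points of $B$.

Finitely many unimodular rows, elementary matrices and identities between them over rings of this kind are defined over $\CC[t_1^{\pm 1},\dots,t_k^{\pm 1},1/h]$ for some polynomial $h \neq 0$. There is a torus
\[
\mathbb{T} = \{\,|t_1| = \tau_1, \dots, |t_k| = \tau_k\,\}, \qquad \tau_i > 0,
\]
on which $h$ has no zero. Indeed, choose integral weights $w_i$ which separate the monomials of $h$ and put $\tau_i = \tau^{w_i}$; for large $\tau$ one monomial dominates the sum of the others.

Each of the given rows $v \in Um_n(B_F)$ then defines a continuous map
\[
v/\|v\|: \mathbb{T} \times X_B \rightarrow S^{2n-1},
\]
which we call its realization. Rows related by the given elementary matrices have homotopic realizations, as one sees by scaling the off-diagonal entries to $0$. In the proofs below, $\mathbb{T}$ is always chosen after the finitely many algebraic data.

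Now put $m = n-1$ and
\[
\delta = \prod_{j=1}^{m} x_j(1-x_j), \qquad A = \CC[\delta, \delta x_1, \dots, \delta x_m] \subset \CC[x_1,\dots,x_m].
\]
Since $A[1/\delta] = \CC[x_1,\dots,x_m,1/\delta]$, the algebra $A$ has dimension $m$. Let $o \in X_A$ be the point at which all its generators vanish, and let $I = [0,1]$. The natural map $I^m \rightarrow X_A$ sends the boundary to $o$ and so induces a map from $S^m = I^m/\partial I^m$ to $X_A$. We always restrict realizations along this map.

Over $A[t_1^{\pm 1},\dots,t_n^{\pm 1}]$ we consider the row
\[
u = u(t,x) = \big(1 + (t_n - 1)\kappa\delta,\ \delta\ell_1,\ \dots,\ \delta\ell_m\big),
\]
where
\[
\ell_j = 1 - x_j + t_j x_j, \qquad \kappa = \prod_{j=1}^m \frac{-(1-t_j)^2}{t_j}.
\]
Its value at $o$ is $e_1$.

\begin{Lem}\label{Degree}
The row $u$ is unimodular. Let $T = \{|t_i| = \tau_i\} \subset (\CC^{\times})^n$ be any torus and let $K$ be the $(2n-2)$-skeleton of the product of spheres $M = T \times S^m$. Then the realization of $u$ is homotopic, relative to $T \times \{o\}$, to the collapse map
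\[
c: M \rightarrow M/K \cong S^{2n-1}
\]
for a suitable homeomorphism taking the base point to $e_1$.
\end{Lem}

\begin{proof}
At a point with $\delta = 0$ the first entry of $u$ is $1$. Suppose that $\delta \neq 0$ and that the last $m$ entries vanish. Then $x_j = 1/(1-t_j)$ for all $j$, so $\kappa\delta = 1$ and the first entry is $t_n$. Thus $u$ has no zero, and it is unimodular by the Nullstellensatz.

The same computation shows that $-e_1$ has exactly one preimage in $M$. It is given by $t_i = -\tau_i$ and $x_j = 1/(1+\tau_j)$. At this point, the derivative of $\ell_j$ with respect to $x_j$ is real and non-zero, and its derivative with respect to $\arg t_j$ is purely imaginary and non-zero. The functions $\ell_j$ do not involve $t_n$, whereas the imaginary part of the first entry has derivative $-\tau_n$ with respect to $\arg t_n$. So the realization is a local diffeomorphism at this point and has degree $\pm 1$.

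By Hopf's theorem, maps $(M, T \times \{o\}) \rightarrow (S^{2n-1},e_1)$ are classified by $H^{2n-1}(M, T \times \{o\}) \cong H^{2n-1}(M) \cong \mathbb{Z}$, that is, by their degree. This proves the lemma.
\end{proof}

\subsection{Obstructions}\label{3.4}

\begin{Prop}\label{NoComposition}
If $U_n$ has a composition over $\cN_{2n-3}$, then $n = 4$.
\end{Prop}

\begin{proof}
Let $F = \CC(t,t')$, where $t$ and $t'$ are two sets of $n$ variables, and put $u = u(t,x)$ and $u' = u(t',y)$. Let $\mathfrak{a} \subset A$ be the ideal of $o$. We consider the algebras
\[
W = (A \otimes A)/(\mathfrak{a} \otimes \mathfrak{a}) = A \times_{\CC} A, \qquad
B = \CC[x,y]/(\delta(x)\delta(y))
\]
of dimensions $m$ and $2m-1 = 2n-3$. Since $\mathfrak{a} \subset \delta\,\CC[x]$, there is a natural homomorphism $W \rightarrow B$. It induces the attaching map $\partial(I^m \times I^m) \rightarrow S^m \vee S^m$ of the top cell of $S^m \times S^m$.

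Let $z$ be a row representing $[u] \ast [u'] \in U_n(W_F)$. On the first copy of $A_F$ the row $u'$ restricts to $e_1$, and on the second copy the row $u$ does. Hence $z = (u\varepsilon, u'\varepsilon')$ with $\varepsilon, \varepsilon' \in E_n(A_F)$. Multiplying $z$ by the image of $\varepsilon^{-1}$ under the first inclusion $A_F \rightarrow W_F$, we may assume that $\varepsilon = 1$. The matrix $\gamma = \varepsilon'(o) \in E_n(F)$ then fixes $e_1$. Multiplying by the image of $\varepsilon'^{-1}\gamma$ under the second inclusion, we may assume that $z = (u, u'\gamma)$.

The stabilizer of $e_1$ in $SL_n(F)$ is generated by elementary matrices which fix $e_1$. Write $\gamma$ as a product of such matrices and scale their off-diagonal entries to $0$. Together with Lemma \ref{Degree}, this shows that the realization of $z$ is homotopic to the map
\[
\mathbb{T} \times (S^m \vee S^m) \rightarrow S^{2n-1}, \qquad \mathbb{T} = T \times T',
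\]
given by the collapse maps $c$ of $T \times S^m$ and $c'$ of $T' \times S^m$.

Over $B_F$, the rows $u$ and $u'$ are extended from $F[x]$ and $F[y]$ respectively, so their orbits are trivial. By functoriality, the orbit of $z$ over $B_F$ is trivial as well. Consequently, the two elements of $\pi_m(\mathrm{Map}(\mathbb{T},S^{2n-1}))$ defined by $c$ and $c'$ have Whitehead product zero.

We pass to loop spaces, where Whitehead products become Samelson products up to sign. Let $\iota: S^{2n-2} \rightarrow \Omega S^{2n-1}$ be adjoint to the identity. The adjoints of $c$ and $c'$ are $\iota\sigma$ and $\iota\sigma'$, where
\[
\sigma: T_+ \wedge S^{m-1} \rightarrow S^{2n-2}, \qquad \sigma': T'_+ \wedge S^{m-1} \rightarrow S^{2n-2}
\]
are the collapses onto the top cells. Commutators in $\mathrm{Map}(\mathbb{T},\Omega S^{2n-1})$ are formed pointwise. The Samelson product in question is therefore adjoint to $\langle\iota,\iota\rangle \circ (\sigma \wedge \sigma')$, and this map is null-homotopic.

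Since $m-1 \geq 1$, the maps $\sigma$ and $\sigma'$ have right homotopy inverses (cp. Section \ref{2.4}). Hence $\langle\iota,\iota\rangle = 0$, so the Whitehead square of $S^{2n-1}$ vanishes. As $n \geq 3$, Adams' theorem gives $n = 4$.
\end{proof}

\begin{Prop}\label{NoCommutative}
No composition on $U_4$ over $\cN_6$ is commutative.
\end{Prop}

\begin{proof}
Let $R = \mathbb{R}[x_1,\dots,x_4,y_1,\dots,y_4]/(\sum x_i^2 - 1, \sum y_i^2 - 1)$, which has dimension $6$. A row representing $[x] \ast [y]$ defines a map $\mu: S^3 \times S^3 \rightarrow S^3$ on real points. The specializations $x = e_1$ and $y = e_1$ show that $\mu$ is a multiplication. The automorphism exchanging $x$ and $y$ takes $[x] \ast [y]$ to $[y] \ast [x]$. If these orbits were equal, $\mu$ would be homotopy commutative, contrary to \cite{J1}.
\end{proof}

\begin{Prop}\label{NoAssociative}
There is a ring $D \in \cN_9$ such that every composition on $U_4$ over $\cN_{10}$ is non-associative on $U_4(D)$.
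\end{Prop}

\begin{proof}
We take $n = 4$ in Section \ref{3.3}, so that $\dim(A) = 3$. Let $F = \CC(t,t',t'')$ with three sets of four variables and put $D = (A \otimes A \otimes A)_F$. Let $u_1,u_2,u_3 \in Um_4(D)$ be the copies of $u$ belonging to the three factors and the three sets of variables. Suppose that
\begin{equation}\label{Assoc}
([u_1] \ast [u_2]) \ast [u_3] = [u_1] \ast ([u_2] \ast [u_3]).
\end{equation}
Realizations of rows over $D$ are maps from $M_1 \times M_2 \times M_3$ to $S^7$, where $M_i = T_i \times S^3$. By Lemma \ref{Degree}, $u_i$ is realized up to homotopy by the collapse $c_i: M_i \rightarrow M_i/K_i \cong S^7$.

Let $P = \CC[a_1,\dots,a_4,b_1,\dots,b_4]/(ab^t - 1)$. This algebra has dimension $7$, and the row $a$ induces a homotopy equivalence $X_P \simeq S^7$. The rings $(A \otimes P)_{\CC(t)}$ and $(P \otimes A)_{\CC(t'')}$ have dimension $10$. We can thus form $[u_1] \ast [a]$ over the first and $[a] \ast [u_3]$ over the second. Realizing representatives of these orbits, we obtain maps
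\[
f_L: M_1 \times S^7 \rightarrow S^7, \qquad f_R: S^7 \times M_3 \rightarrow S^7.
\]

Every $w \in Um_4(D)$ is the image of $a$ under a homomorphism $P \rightarrow D$. Write $\bar{w}$ for its realization. By functoriality,
\begin{equation}\label{Real}
\begin{gathered}
{[u_1]} \ast [w] \text{ is realized by } f_L(pr_1,\bar{w}),\\
{[w]} \ast [u_3] \text{ is realized by } f_R(\bar{w},pr_3).
\end{gathered}
\end{equation}
We use this only for $e_1$, the rows $u_i$ and representatives of $[u_1] \ast [u_2]$ and $[u_2] \ast [u_3]$, so a single torus serves for all the data. Computing $[u_1] \ast [e_1]$, $[e_1] \ast [u_3]$ and $[u_1] \ast [u_3]$, we find
\begin{equation}\label{Three}
f_L(-,e_1) \simeq c_1, \qquad f_R(e_1,-) \simeq c_3, \qquad f_L \circ (1 \times c_3) \simeq f_R \circ (c_1 \times 1).
\end{equation}

Restrict the last homotopy to $K_1 \times M_3$, on which $c_1$ is constant. It shows that $f_L \circ (1 \times c_3)$ is homotopic there to the projection onto $M_3$ followed by $c_3$. By Lemma \ref{Split}, the restriction of $f_L$ to $K_1 \times S^7$ is homotopic to the projection onto $S^7$. By homotopy extension, we may assume that it equals this projection. Then $f_L$ factors as
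\[
f_L = \mu \circ (c_1 \times 1), \qquad \mu: S^7 \times S^7 \rightarrow S^7, \qquad \mu(e_1,-) = id.
\]
Lemma \ref{Split}, applied to the first and the last homotopy in (\ref{Three}), now gives $\mu(-,e_1) \simeq id$ and $f_R \simeq \mu \circ (1 \times c_3)$. In particular, $\mu$ is a multiplication.

By (\ref{Real}), the two sides of (\ref{Assoc}) are realized by the composites of $c_1 \times c_2 \times c_3$ with $\mu \circ (\mu \times 1)$ and with $\mu \circ (1 \times \mu)$. A final application of Lemma \ref{Split} shows that $\mu$ is homotopy associative, contrary to \cite{J2}.
\end{proof}

The law of Theorem \ref{Loop} is defined for all rings, so the last two propositions apply to it:

\begin{Kor}\label{Sharp}
The loop $U_4(R)$ is non-commutative for some Noetherian ring of dimension $6$ and non-associative for some Noetherian ring of dimension $9$.
\end{Kor}

\begin{Thm}\label{Main}
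Let $n \geq 3$ and $d \geq 1$.
\begin{itemize}
\item[a)] $U_n$ has a composition over $\cN_d$ if and only if $d \leq 2n-4$ or $n=4$.
\item[b)] $U_n$ has a functorial abelian group structure over $\cN_d$ if and only if $d \leq 2n-4$ or $(n,d) = (4,5)$.
\item[c)] $U_4$ has a functorial group structure over $\cN_d$ if $d \leq 8$, and has none if $d \geq 10$.
\end{itemize}
\end{Thm}

\begin{proof}
The structures exist by Theorems \ref{vdK}, \ref{Loop} and \ref{Group}. For the converses, note that a composition over $\cN_d$ restricts to $\cN_{d'}$ for $d' \leq d$. Hence a) follows from Proposition \ref{NoComposition}, b) from a) and Proposition \ref{NoCommutative}, and c) from Proposition \ref{NoAssociative}.
\end{proof}

\begin{Rem}
The theorem decides the existence of a functorial group structure for every pair $(n,d)$ except $(4,9)$. The proof of Proposition \ref{NoAssociative} does not cover this pair, because the maps $f_L$ and $f_R$ are obtained from rings of dimension $10$.
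\end{Rem}

\end{document}
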